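\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Wr}{\overrightarrow{W}}
\newcommand{\Wl}{\overleftarrow{W}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\begin{center}
{\large\bf Uniqueness and non-uniqueness in inverse scattering\\
for differential systems with a singularity.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the inverse scattering problem for the $n\times n$ system
$y'-x^{-1}Ay-q(x)y=\rho By$ with $q\in L_1(0,\infty)$, allowing arbitrary eigenvalues and
spectral singularities. The scattering data determine $q$ if its characteristic functions
have no singular inner factor away from the eigenvalues. If $x^\ve q\in L_1$ for some $\ve>0$,
this condition is also necessary. Uniqueness always holds when $e^{c\sqrt x}q\in L_1$ for some
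$c>0$, and for each $\beta<1/2$ it fails in the class $q=O(e^{-x^\beta})$.

\bigskip
{\bf 1. Introduction.} The subject of this paper is the system
$$
y'-x^{-1}Ay-q(x)y=\rho By,\quad x>0, \eqno(1.1)
$$
where $A,B$ are known constant $n\times n$ matrices and $q$ is to be found from scattering data.

For $A=0$ on the whole line, scattering theory was built by Beals and Coifman \cite{BC} for
generic potentials. Zhou \cite{Zh} included arbitrary spectral singularities by adding data on an
auxiliary contour. For (1.1), Ignatyev \cite{I1} constructed the Weyl-type solutions and the
characteristic functions $\Delta_k(\rho)$. He proved \cite[Theorem 5.1]{I1} that the jump matrix
$v(\rho)$ determines $q$ among the potentials from $W_1^1[0,\infty)$ that satisfy
{\it Condition $G_0$}: no $\Delta_k$ has a zero in any of the closed sectors where it is defined.
His subsequent papers \cite{I2}--\cite{I6} extend the theory to $q\in L_1\cap L_p$, $p>2$, and
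treat the reconstruction of $q$ and the description of the data. To our knowledge, uniqueness has
been established only under Condition $G_0$. The general case was left open in \cite{I1}.

The natural conjecture is that $v$, together with norming data at the eigenvalues, determines every
integrable potential. We show that it is false and identify the obstruction.
\begin{itemize}
\item If the functions $\Delta_k$ of a potential $q\in L_1$ have no singular inner factor away from
the eigenvalues (Condition $G_1$ below), then no other integrable potential has the same data
(Theorem 4.1). There may be infinitely many eigenvalues and spectral singularities.
\item If $x^\ve q\in L_1$ and Condition $G_1$ fails, then a continuum of potentials has the same data
as $q$ (Theorem 5.1).
\item Condition $G_1$ holds whenever $e^{c\sqrt x}q\in L_1$, and the exponent $1/2$ is sharp for every
admissible pair $A,B$ (Theorems 6.1 and 6.2). If no three eigenvalues of $B$ are collinear, the
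counterexamples have no eigenvalues and violate $G_0$ at a single point.
\end{itemize}
We do not know whether $G_1$ is necessary for uniqueness when $q$ is merely integrable.

For the direct problem we use the fundamental tensors of \cite{BDT,I1,I2}, and the uniqueness proof
uses the spectral mappings matrix \cite{Yu,I1}. The new point is the removal of its singularities
on the continuous spectrum. Non-uniqueness is obtained from a Darboux transformation in the operator
form of Sakhnovich \cite{Sa}, with an operator built from the singular factor. The way we smooth this
factor is familiar from the theory of model spaces \cite{DK}. The exponent $1/2$ and the
quasi-analyticity argument behind it go back to Pavlov's work \cite{Pa} on finiteness of the discrete
spectrum of non-selfadjoint Schr\"odinger operators. Inner functions also occur in examples of
non-uniqueness for Jacobi matrices \cite{KY}.

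Our standing hypotheses are Condition $R_0$ of \cite{I1}, recalled in Section 2, and the following one.

\medskip
{\bf Assumption 1.} $n\ge2$ and $B=\operatorname{diag}(b_1,\dots,b_n)$, where the $b_j$ are distinct and
$\sum b_j=0$. The matrix $A$ is off-diagonal and its eigenvalues satisfy $\re\mu_1<\dots<\re\mu_n$.
A {\it potential} is an off-diagonal matrix function from $L_1(0,\infty)$.

\medskip
In contrast to \cite{I1,I2,I3}, the differences $\mu_j-\mu_k$ may be integers and any number of the
$b_j$ may be collinear. The letters $C,c$ denote various positive constants.

\bigskip
{\bf 2. The unperturbed system.}

Let $\Sigma$ be the set of all $z$ with $\re zb_j=\re zb_k$ for some $j\ne k$. Its complement consists of
open sectors $S_\nu$, in each of which we fix a branch of the argument. In a given $S_\nu$, let
$R_1,\dots,R_n$ be the numbers $b_j$ in the order of increasing $\re zb_j$, and let $\ff_k$ be the
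coordinate vector with $B\ff_k=R_k\ff_k$. For $h\in\wedge^n\mathbb C^n$ define $\langle h\rangle$ by
$h=\langle h\rangle\ff_1\wedge\dots\wedge\ff_n$.

We need two classical facts \cite{CL,Wa} about the system $y'=(z^{-1}A+B)y$. In every sector it has
solutions $c_k(z)=z^{\mu_k}(\mathfrak h_k+o(1))$, $z\to0$, where $\mathfrak h_k$ are eigenvectors of $A$;
logarithms can enter only the remainder. In every closed sector of opening less than $\pi$ it has a
fundamental matrix
$$
e(z)=(I+O(z^{-1}))\exp(zB),\quad z\to\infty. \eqno(2.1)
$$
Put $e_k=e\ff_k$. On a ray inside $S_\nu$, two such bases $(e_k)$ differ by a constant unipotent upper
triangular matrix. Hence $e_1\wedge\dots\wedge e_k$ is well defined on $\overline S_\nu\setminus\{0\}$.

\medskip
{\bf Condition $R_0$.} $e_1\wedge\dots\wedge e_{k-1}\wedge c_k\wedge\dots\wedge c_n\neq0$ for all $k$ and $\nu$.

\medskip
Under this condition there is a unique solution $\psi_k^0\in e_k+\operatorname{span}\{e_j\}_{j<k}$ that
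lies in $\operatorname{span}\{c_j\}_{j\ge k}$. We have $\langle\psi_1^0\wedge\dots\wedge\psi_n^0\rangle=1$,
so after rescaling $\mathfrak h_k$ we get $\psi_k^0(z)=z^{\mu_k}(\mathfrak h_k+o(1))$, $z\to0$.
Introduce the weights
$$
W_k(z)=\min(1,|z|)^{\re\mu_k}\,|\exp(zR_k)|,\qquad \Wr_k=W_1\cdots W_k,\qquad \Wl_k=W_k\cdots W_n.
$$
When omitted, the argument of a weight or of $\psi_k^0$ is $\rho x$, with
$\rho\in\overline S_\nu\setminus\{0\}$. We have $\|\psi_k^0\|\le CW_k$ and $W_1\cdots W_n=1$, so the $k$-th
row of the inverse of $\psi^0=(\psi^0_1,\dots,\psi^0_n)$ is $O(1/W_k)$. Therefore the Cauchy matrix
$G(x,t)=\psi^0(\rho x)\psi^0(\rho t)^{-1}$ is a sum of rank-one matrices $G^j$ with
$$
\|G^j(x,t)\|\le CW_j(\rho x)/W_j(\rho t). \eqno(2.2)
$$
For $j<k$ the ratio $W_j/W_k$ is nonincreasing in $x$. Hence the exterior powers $G_m=\wedge^mG$ satisfy,
uniformly in $\rho$,
$$
\|G_k(x,t)\|\le C\frac{\Wr_k(\rho x)}{\Wr_k(\rho t)},\ t\ge x;\qquad
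\|G_{n-k+1}(x,t)\|\le C\frac{\Wl_k(\rho x)}{\Wl_k(\rho t)},\ t\le x. \eqno(2.3)
$$

\bigskip
{\bf 3. Fundamental tensors and Weyl-type solutions.}

Fix a potential $q$ and a sector $S_\nu$. We first adapt the direct theory of \cite{I1,I2} to Assumption 1.

\medskip
{\bf Lemma 3.1.} System (1.1) has fundamental matrices $Y=(y_1,\dots,y_n)$ and $Z=(z_1,\dots,z_n)$,
holomorphic in $\rho\in S_\nu$ and continuous in $\overline S_\nu\setminus\{0\}$, such that:
\begin{itemize}
\item $\|y_k\|\le CW_k$ for $x\ge1$ and $\|z_k\|\le CW_k$ for $x\le1$, uniformly for bounded $\rho$;
\item $z_k=\psi_k^0+o(W_k)$ as $x\to0$;
\item $y_k=e^{\rho xR_k}\ff_k+\sum_j u_{jk}(\rho)e^{\rho xR_j}\ff_j+o(W_k)$ as $x\to\infty$, where the $u_{jk}$ are
bounded and the sum is over those $j<k$ for which $\re\rho R_j=\re\rho R_k$.
\end{itemize}

{\bf Proof.} We use Levinson's method \cite{CL}. Consider the equations
\begin{align*}
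y_k(x)&=\psi_k^0+\int_X^x\sum_{j<k}G^j(x,t)q(t)y_k(t)\,dt-\int_x^\infty\sum_{j\ge k}G^j(x,t)q(t)y_k(t)\,dt,\\
z_k(x)&=\psi_k^0+\int_0^x\sum_{j\le k}G^j(x,t)q(t)z_k(t)\,dt-\int_x^{1/X}\sum_{j>k}G^j(x,t)q(t)z_k(t)\,dt
\end{align*}
on $[X,\infty)$ and $(0,1/X]$ respectively. By (2.2), every $G^j$ here is $O(W_k(\rho x)/W_k(\rho t))$.
For a large $X$ independent of $\rho$, the integral operators thus have norm at most $1/2$ in the supremum
norm with weight $1/W_k$. Iteration gives the solutions, their regularity in $\rho$, and the bounds, which
extend to $x=1$ for bounded $\rho$. By dominated convergence all the integrals are $o(W_k)$ at the relevant
endpoint, except for the terms in $y_k$ with $j<k$ and $\re\rho R_j=\re\rho R_k$. Such a term equals
$\psi_j^0$ times an integral that converges as $x\to\infty$ and is bounded in $\rho$. It remains to use (2.1). \eop

\medskip
The {\it fundamental tensors} and {\it characteristic functions} are
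$$
F_k=y_1\wedge\dots\wedge y_k,\qquad T_k=z_k\wedge\dots\wedge z_n,\qquad
\Delta_k(\rho)=\langle F_{k-1}\wedge T_k\rangle,
$$
where $F_0=1$. We put $\Delta=\Delta_1\cdots\Delta_n$. The coefficient matrix of (1.1) is traceless, so
$\Delta_k$ does not depend on $x$ and $\langle F_n\rangle=\langle T_1\rangle=1$. Our $\Delta_k$ differ from those
of \cite{I1} by nonzero constant factors.

Let $F_k^0,T_k^0$ be the corresponding products of the $\psi^0_j$. Then $F_k=F_k^0+o(\Wr_k)$ at infinity and
$T_k=T_k^0+o(\Wl_k)$ at zero. By (2.3) and variation of constants, these asymptotics imply
$$
\begin{aligned}
F_k(x)&=F_k^0(x)-\int_x^\infty G_k(x,t)q^{(k)}(t)F_k(t)\,dt,\\
T_k(x)&=T_k^0(x)+\int_0^xG_{n-k+1}(x,t)q^{(n-k+1)}(t)T_k(t)\,dt,
\end{aligned}\eqno(3.1)
$$
where $q^{(m)}$ denotes $q$ acting on $\wedge^m\mathbb C^n$ as a derivation. In particular, the asymptotics
determine the tensors.

\medskip
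{\bf Lemma 3.2.} $\|F_k\|\le C\Wr_k$ and $\|T_k\|\le C\Wl_k$ for all $x,\rho$. As $\rho\to\infty$ in $\overline S_\nu$,
$$
F_k=F_k^0+o(\Wr_k),\qquad T_k=T_k^0+o(\Wl_k),\qquad \Delta_k\to1.
$$
The functions $\Delta_k$ extend continuously to $\overline S_\nu$.

\medskip
{\bf Proof.} The bounds follow from (2.3), (3.1) and Gronwall's inequality. The same argument shows that
$F_k/\Wr_k$ and $T_k/\Wl_k$ are Lipschitz functions of $q$ on bounded sets of $L_1$, uniformly in $x,\rho$,
whether or not $q$ is off-diagonal. It therefore suffices to prove the asymptotics for
$q\in C_0^\infty(0,\infty)$. Let $\kappa$ be the off-diagonal solution of $[\kappa,B]=q$. The substitution
$y=(I+\rho^{-1}\kappa)\hat y$ is the identity near both endpoints, and it replaces $q$ by a matrix of
$L_1$-norm $O(\rho^{-1})$. The Lipschitz estimate now gives the claim.

As $\rho\to0$ we have $\rho^{-\mu_j}\psi^0_j(\rho x)\to x^{\mu_j}\mathfrak h_j$, so $G(x,t)$ has a limit. By dominated
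convergence in the Neumann series for (3.1), so do $\rho^{-\mu_1-\dots-\mu_{k-1}}F_{k-1}$ and
$\rho^{-\mu_k-\dots-\mu_n}T_k$. Since $\sum\mu_j=0$, the function $\Delta_k$ has a limit too. \eop

\medskip
Write $Y=ZM(\rho)$. Then $\Delta_k$ is the leading principal minor of $M$ of order $k-1$. If $\Delta(\rho)\ne0$,
there is a unique unipotent upper triangular $N(\rho)$ for which $MN^{-1}$ is lower triangular. Put
$$
\Psi=(\psi_1,\dots,\psi_n)=YN^{-1}. \eqno(3.2)
$$
Thus $\psi_k$ is the only element of $y_k+\operatorname{span}\{y_j\}_{j<k}$ lying in
$\operatorname{span}\{z_j\}_{j\ge k}$. For $\rho\in S_\nu$ this says that $\psi_k$ is the {\it Weyl-type solution}:
the only solution with
$$
\psi_k=O(x^{\mu_k}),\ x\to0,\qquad \psi_k=e^{\rho xR_k}(\ff_k+o(1)),\ x\to\infty.
$$
The definition and Cramer's rule give
$$
\Delta_k\,\psi_k\wedge\dots\wedge\psi_n=T_k, \eqno(3.3)
$$
$$
\Delta_k\psi_k=\sum_{j\le k}(-1)^{k-j}
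\langle y_1\wedge\dots\wedge y_{j-1}\wedge y_{j+1}\wedge\dots\wedge y_k\wedge T_k\rangle\,y_j .
$$
The last sum is alternating in $y_1,\dots,y_k$, so it is a fixed bilinear function of $F_k$ and $T_k$. Lemma 3.2 yields
$$
\|\Delta_k\psi_k\|\le CW_k,\qquad \psi_k=\psi_k^0+o(W_k),\ \rho\to\infty. \eqno(3.4)
$$

An open disc $D$ is called {\it standard} if $0\notin\overline D$ and $\overline D\cap\Sigma$ is a diameter of $D$.

\medskip
{\bf Lemma 3.3.} Let $D^+\subset S_\nu$ be a half of a standard disc.
\begin{enumerate}
\item If $x^\ve q\in L_1$, $0<\ve\le1$, then each $\Delta_k$ is H\"older continuous of order $\ve$ in $\overline{D^+}$.
\item If $e^{c\sqrt x}q\in L_1$, then $\Delta_k\in C^\infty(\overline{D^+})$ and $|\Delta_k^{(j)}|\le C^{j}j^{2j}$ for $j\ge1$.
\end{enumerate}

{\bf Proof.} For $t\le x\le1$, the second bound in (2.3) and the bound for $T_k^0$ hold in a full neighbourhood
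of $\overline D$. Hence $T_k(1,\rho)$ is holomorphic there, and only $F_k(1,\rho)$ needs attention. The $r$-th term
of its Neumann series is, up to sign, the integral over $1<t_1<\dots<t_r$ of
$$
I_r(\rho)=G_k(1,t_1)q^{(k)}(t_1)G_k(t_1,t_2)\cdots q^{(k)}(t_r)F_k^0(t_r).
$$
Express $G$ and $F_k^0$ through a matrix (2.1) defined in a sector containing a neighbourhood of $\overline D$.
If $\operatorname{dist}(\rho,D^+)\le d\le d_0$, with $d_0$ small, then for $1\le x\le t$
$$
\|G_k(x,t)\|\le C|e^{\rho(x-t)(R_1+\dots+R_k)}|\,e^{Cd(t-x)}.
$$
The exponentials telescope, so $\|I_r\|\le C^{r+1}e^{Cdt_r}\prod_i\|q(t_i)\|$. Cauchy's inequality with radius
$d=d_0j/(j+t_r)$ gives
$$
\|I_r^{(j)}(\rho)\|\le C^{r+j+1}(j+t_r)^j\prod_i\|q(t_i)\|,\qquad\rho\in\overline{D^+}.
$$
The bounds for $I_r$ and $I_r'$ imply
$\|I_r(\rho)-I_r(\rho')\|\le C^{r+1}t_r^\ve|\rho-\rho'|^\ve\prod_i\|q(t_i)\|$. Integration in $t_1,\dots,t_{r-1}$
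contributes at most $\|q\|_{L_1}^{r-1}/(r-1)!$, so these estimates can be summed over $r$. This proves the first
assertion. For the second, use $(j+t)^j\le C^jj^{2j}e^{c\sqrt t}$. \eop

\bigskip
{\bf 4. Inverse scattering problem. Uniqueness.}

We mark the boundary values on the two sides of a ray of $\Sigma$ by the signs $\pm$. In each sector $\Delta$ is
bounded and not identically zero. Hence the {\it jump matrix} $v(\rho)=\Psi_-^{-1}\Psi_+$ is defined on $\Sigma$
outside a closed set of length zero.

We call $k$ a {\it gap index} at $\lambda\in\overline S_\nu\setminus\{0\}$ if $\re\lambda R_{k-1}<\re\lambda R_k$.
For such $k$, the equality $\Delta_k(\lambda)=0$ means that (1.1) has a nontrivial solution which is
$O(x^{\mu_k})$ at zero and $O(e^{\lambda xR_{k-1}})$ at infinity. On $\Sigma$, neither this property nor the set
of gap indices depends on the side.

\medskip
{\bf Definition 4.1.} A zero $\lambda$ of some $\Delta_k$ is an {\it eigenvalue} if $\lambda=0$ or $k$ is a gap
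index at $\lambda$. The remaining zeros of $\Delta$ are {\it spectral singularities}.
A {\it norming matrix} at an eigenvalue $\lambda\in\overline S_\nu$ is a unipotent upper triangular matrix
$N(\rho)$, meromorphic in $S_\nu$ near $\lambda$, such that $\Psi(x,\rho)N(\rho)\rho^{-\mu}$ is bounded as
$\rho\to\lambda$ in $S_\nu$. Here $\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$.
The {\it scattering data} consist of $v$ (given a.e.), the eigenvalues, and the classes of norming matrices at
each eigenvalue in the sectors adjoining or containing it.

\medskip
The choice of $x$ is immaterial, and the factor $\rho^{-\mu}$ matters only for $\lambda=0$. The matrix $N$ in (3.2)
is always a norming matrix. Any norming matrix $N$ determines its class, since $N'$ belongs to it exactly when
$\rho^\mu N^{-1}N'\rho^{-\mu}$ is bounded. For $\lambda\notin\Sigma$ the class contains a polynomial in
$(\rho-\lambda)^{-1}$, which is the usual form of discrete data \cite{BC,BDT}. For $\lambda\in\Sigma$ we do not
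claim that the class is described by finitely many numbers.

We use the following facts on bounded holomorphic functions $f\not\equiv0$ in a half-disc \cite[Chapters 2, 10]{Du}.
Such an $f$ is the product of a Blaschke factor, a singular inner factor and an outer factor, and $\log|f|$ is
locally integrable on the open diameter. If $f$ is continuous up to the boundary, the measure of the singular
factor is carried by the boundary zeros of $f$. Finally, the quotient of a bounded function by an outer function
is bounded if its boundary values are essentially bounded (Smirnov's theorem).

A standard disc $D$ is {\it admissible} if $\overline D\cap\Sigma$ contains no eigenvalues and $\Delta$ has no zeros on
the two closed semicircles. The eigenvalues on an open ray form a relatively closed set, and almost all circles with
a given centre on the ray avoid the zeros of $\Delta$. So each point of $\Sigma\setminus\{0\}$ that is not an eigenvalue
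is the centre of arbitrarily small admissible discs.

\medskip
{\bf Condition $G_1$.} In each half of each admissible disc, the singular inner factor of $\Delta$ is constant.

\medskip
Clearly $G_0$ implies $G_1$. Objects belonging to a second potential $\tilde q$ will carry a tilde. For fixed $x$ we put
$P(\rho)=\Psi(x,\rho)\tilde\Psi^{-1}(x,\rho)$. By (3.4),
$$
\det P=1,\qquad\|\Delta\tilde\Delta P\|\le C,\qquad P(\rho)\to I,\ \rho\to\infty. \eqno(4.1)
$$
The equality $\tilde v=v$ is equivalent to $P_+=P_-$.

\medskip
{\bf Lemma 4.1.} Let $q$ satisfy $G_1$, let $D$ be admissible, and let $f$ be holomorphic in $D\setminus\Sigma$ with
$\Delta^2f$ bounded. If $f_+$ and $f_-$ coincide a.e.\ and are essentially bounded, then $f$ extends holomorphically to $D$.

\medskip
{\bf Proof.} In each half of $D$, the Blaschke factor of $\Delta^2$ divides $\Delta^2f$. Hence $f$ is the quotient of a
bounded function by an outer one. Its boundary values are bounded on the diameter by hypothesis, and on the
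semicircle because $\Delta\ne0$ there. By Smirnov's theorem $f$ is bounded, and Morera's theorem applies. \eop

\medskip
The next lemma shows that the singularities of $\Psi$ and $\tilde\Psi$ along $\Sigma$ cancel in $P$.

\medskip
{\bf Lemma 4.2.} Let $\tilde v=v$ a.e., and let $J\subset\Sigma\setminus\{0\}$ be a compact segment containing no
eigenvalues of $q$ or $\tilde q$. Then $P_\pm$ are essentially bounded on $J$.

\medskip
{\bf Proof.} Split $\{1,\dots,n\}$ into blocks of indices with equal $\re\rho R_j$, $\rho\in J$. If $k$ is the first index
of a block, then $\Delta_k\ne0$ on $J$. For $j$ in this block there is a unique solution $H_j$ with
$$
H_j=O(x^{\mu_k}),\ x\to0,\qquad H_j=e^{\rho xR_j}(\ff_j+o(1)),\ x\to\infty.
$$
Indeed, by Lemma 3.1 we meet the second requirement by adding to $y_j$ a combination of $y_k,\dots,y_{j-1}$ with bounded
coefficients. The remaining freedom is to add a combination of $y_1,\dots,y_{k-1}$. The first requirement is a linear
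system for its coefficients, with bounded entries and determinant $\Delta_k$.

Define the matrix $H$ by $H\ff_j=H_j$. For fixed $x$ it is bounded on $J$, and $\det H=1$. It is the same for both sides
of $J$, because the two requirements do not involve the order inside a block.

If $\Delta_\pm(\rho)\neq0$, the asymptotics of $\psi_j$ and the uniqueness just proved show that
$\psi_j\in H_j+\operatorname{span}\{H_i\}_{k\le i<j}$. Thus $\Psi_\pm=HU_\pm\Pi_\pm$, where $\Pi_\pm$ is the matrix
$(\ff_1,\dots,\ff_n)$ of the respective side, and $U_\pm$ lies in the group $\mathcal U_\pm$ of block diagonal matrices that
are unipotent upper triangular in that basis. Crossing $J$ reverses the order in each block, so
$\mathcal U_+\cap\mathcal U_-=\{I\}$. Now $P_\pm=HU_\pm\tilde U_\pm^{-1}\tilde H^{-1}$, and $P_+=P_-$ forces
$U_\pm\tilde U_\pm^{-1}=I$. Hence $P_\pm=H\tilde H^{-1}$ a.e.\ on $J$. \eop

\medskip
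{\bf Theorem 4.1.} Let the potential $q$ satisfy Condition $G_1$, and let $\tilde q$ be any potential with the same
scattering data. Then $\tilde q=q$ a.e.

\medskip
{\bf Proof.} Near an eigenvalue, $P=(\Psi N\rho^{-\mu})(\tilde\Psi N\rho^{-\mu})^{-1}$ is bounded, since both matrices in
parentheses are bounded and have determinant $\pm1$. All zeros of $\Delta\tilde\Delta$ off $\Sigma$ are eigenvalues, so $P$
is holomorphic in $\mathbb C\setminus\Sigma$. If $0$ is not an eigenvalue, $P$ is bounded near $0$ by (4.1). Every
remaining point is the centre of a disc $D$ admissible for $q$.

Put $g_k=\tilde\Delta_k/\Delta_k$. By (3.3),
$$
(\wedge^{n-k+1}P)\,\tilde T_k=g_kT_k. \eqno(4.2)
$$
The tensors $T_k,\tilde T_k$ are continuous and nonzero in each closed half of $D$. Hence $g_k$ has no zeros or poles in
$D\setminus\Sigma$, and by Lemma 4.2 both $g_k$ and $1/g_k$ are essentially bounded on the diameter. The tensors
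$T^0_{k,+}$ and $T^0_{k,-}$ are proportional, since each is a multiple of $c_k\wedge\dots\wedge c_n$. By (3.1) the same
factor relates $T_{k,+}$ to $T_{k,-}$ for every potential. So (4.2) and $P_+=P_-$ give $g_{k,+}=g_{k,-}$ a.e. By Lemma 4.1,
$g_k$ is holomorphic in $D$, and the bound on $1/g_k$ shows that it has no zeros there.

Now apply Lemma 4.1 to the entries of $g_1\cdots g_nP$. This is legitimate by Lemma 4.2 and because
$\Delta^2g_1\cdots g_nP=\Delta\tilde\Delta P$ is bounded. We conclude that $P$ is holomorphic in $D$.

Thus $P$ is bounded near every point of the plane, and $P_+=P_-$ a.e. It is therefore entire, and $P\equiv I$ by (4.1).
As $x$ was arbitrary, $\tilde\Psi=\Psi$ and $\tilde q=q$. \eop

\medskip
In particular, \cite[Theorem 5.1]{I1} holds in $L_1$, with no condition on the second potential.

\medskip
{\bf Corollary 4.1.} If $q$ satisfies $G_0$ and $\tilde q$ is any potential with $\tilde v=v$ a.e., then $\tilde q=q$ a.e.

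\medskip
{\bf Proof.} The functions $g_k$ are bounded and tend to 1 at infinity. As above, (4.2) gives $g_{k,+}=g_{k,-}$ a.e. Hence
$g_k\equiv1$, neither potential has eigenvalues, and Theorem 4.1 applies. \eop

\bigskip
{\bf 5. Inverse scattering problem. Non-uniqueness.}

We begin with the Darboux transformation, cf.\ \cite{Sa}. Put $V=x^{-1}A+q$.

\medskip
{\bf Lemma 5.1.} Let $\Lambda$ be a bounded operator in a Banach space $\mathcal X$, and let $B_0=B-bI$, $b\in\mathbb C$. Let
$u(x):\mathcal X\to\mathbb C^n$, $w(x):\mathbb C^n\to\mathcal X$ and the invertible $K(x):\mathcal X\to\mathcal X$ be bounded
operators satisfying, on some interval,
$$
u'=Vu+B_0u\Lambda,\quad w'=-wV-\Lambda wB_0,\quad K'=wB_0u,\quad K\Lambda-\Lambda K=wu. \eqno(5.1)
$$
Put $p=uK^{-1}$. For $\rho$ outside the spectrum of $\Lambda$, the matrix
$$
P(x,\rho)=I-p(\rho-\Lambda)^{-1}w
$$
maps solutions of (1.1) to solutions of the system with the off-diagonal coefficient $\tilde q=q+[B,pw]$. Moreover,
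$$
(pw)'=\tilde Vpw-pwV+[B,p\Lambda w]. \eqno(5.2)
$$

{\bf Proof.} The last relation in (5.1) gives $u\Lambda K^{-1}=p\Lambda+pwp$. Hence $p'=\tilde Vp+B_0p\Lambda$, which implies
(5.2). Using $\Lambda(\rho-\Lambda)^{-1}=\rho(\rho-\Lambda)^{-1}-I$ we obtain
$$
P'=(\tilde V+\rho B)(P-I)-(P-I)(V+\rho B)+[B,pw]=(\tilde V+\rho B)P-P(V+\rho B).
$$
\eop

\medskip
{\bf Theorem 5.1.} Let $q$ be a potential with $x^\ve q\in L_1$ for some $\ve>0$. Then $q$ is determined by its scattering data
if and only if it satisfies $G_1$. If $G_1$ fails, there are distinct potentials $q_\alpha$, $|\alpha|<\alpha_0$, with $q_0=q$,
which have the same scattering data and the same characteristic functions. The differences $q_\alpha-q$ are continuous on
$[0,\infty)$ and decay faster than any power of $x$.

\medskip
{\bf Proof.} By Theorem 4.1 we only have to construct $q_\alpha$. Let $\Delta_k$ have a nonconstant singular factor in a half
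$D^+\subset S_\nu$ of an admissible disc with centre $\rho_0$.

{\it 1) The singular factor.} The support $\Xi$ of its measure is a compact subset of the open diameter, and $\Delta_k=0$ on
$\Xi$. Since the diameter contains no eigenvalues, $k$ is not a gap index there. So in the variable
$$
\zeta=i(\rho-\rho_0)(R_k-R_{k-1})/2 \eqno(5.3)
$$
the set $D^+$ is a half-disc in the upper half-plane $\mathbb C_+$ with real diameter. We use $\rho$ and $\zeta$ interchangeably.
The Poisson kernels of $D^+$ and $\mathbb C_+$ with pole in $\Xi$ differ by a uniformly bounded function. Therefore
$$
\Delta_k=\theta d,\qquad \theta(\zeta)=\exp\int_\Xi\frac{i\,d\sigma(\xi)}{\xi-\zeta},
$$
where $\sigma\ne0$ is a finite positive singular measure and $d\in H^\infty(D^+)$ has no singular factor. The function $\theta$ is
holomorphic and nonzero off $\Xi$, and $1/\theta$ is essentially bounded on $\partial D^+$.

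By Lemma 3.3 and the integrability of $\log|\Delta_k|$, the function $\log\operatorname{dist}(\xi,\Xi)$ is locally integrable on
$\mathbb R$. For a closed subset of the unit circle with this property there is an outer function, smooth in the closed disc, that
vanishes on the set with all its derivatives \cite{TW}. Transfer this function to $\mathbb C_+$ and multiply it by $(\zeta+i)^{-2}$.
We get a bounded outer function $m$, whose restriction to $D^+$ is also outer. On $\mathbb R$, each derivative of $1/\theta$ grows
at most like a power of $1/\operatorname{dist}(\xi,\Xi)$. Hence $m/\theta$ is smooth, with integrable derivatives, and
$$
\Phi(t)=\frac1{2\pi}\int_{\mathbb R}\frac{m(\xi)}{\theta(\xi)}e^{i\xi t}d\xi,\qquad\omega(x)=\int_x^\infty|\Phi(t)|\,dt \eqno(5.4)
$$
decay faster than any power at $+\infty$. The function $f_x(\zeta)=\int_{-\infty}^x\Phi(t)e^{i\zeta(x-t)}dt$ lies in
$H^\infty(\mathbb C_+)$. Fourier inversion on $\mathbb R$ and the maximum principle give
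$$
|me^{i\zeta x}-\theta f_x|\le\omega(x)\quad\mbox{in }\mathbb C_+. \eqno(5.5)
$$

{\it 2) The operators.} Take $b=(R_{k-1}+R_k)/2$ and multiply $Y$ and $Z$ by $e^{-\rho bx}$, keeping the notation. Let $Y_1,Z_1$
consist of their first $k-1$ columns and $Y_2,Z_2$ of the remaining ones. Let $Y^1,Y^2,Z^1,Z^2$ be the corresponding blocks of rows
of $Y^{-1},Z^{-1}$. Splitting $M$ in the same way, we have
$$
Y_1=Z_1M_{11}+Z_2M_{21},\qquad Z^1=M_{11}Y^1+M_{12}Y^2,\qquad\det M_{11}=\theta d. \eqno(5.6)
$$
By Lemma 3.1 and Cramer's rule, uniformly in $\overline{D^+}$,
$$
\begin{gathered}
\|Y_1\|+\|Y^2\|\le C|e^{i\zeta x}|,\quad x\ge1,\\
\|Z_2\|\le Cx^{\re\mu_k},\quad \|Z^1\|\le Cx^{-\re\mu_{k-1}},\quad x\le1.
\end{gathered}\eqno(5.7)
$$
Let $\mathcal H=H^\infty(D^+;\mathbb C^{k-1})$. Let $\mathcal X$ be the quotient of $\mathcal H$ by the closure of
$M_{11}\mathcal H+\theta\mathcal H$, and let $\Lambda$ be multiplication by $\rho$. If $\lambda\notin\Xi$, multiplication by the
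bounded function $(1-\theta(\rho)/\theta(\lambda))/(\rho-\lambda)$ inverts $\Lambda-\lambda$. So the spectrum of $\Lambda$ lies in $\Xi$.

Denote by $M^\#$ the adjugate of $M_{11}$ and by $[f]$ the class of $f\in\mathcal H$. Define
$$
u(x)[f]=\int_{\partial D^+}\frac m\theta\,Y_1M^\#f\,d\rho=\int_{\partial D^+}\frac m\theta\,Z_2M_{21}M^\#f\,d\rho,
$$
$$
w(x)a=[mZ^1a]=[mM_{12}Y^2a],\quad a\in\mathbb C^n.
$$
Cauchy's theorem, (5.6) and $M^\#M_{11}=M_{11}M^\#=\theta dI$ show that $u$ is well defined and that the two expressions in each
line agree. The first two equations in (5.1) follow from the differential equations for $Y_1$ and $Z^1$.

For $x\le1$ apply (5.7) to the expressions containing $Z$. For $x\ge1$ use those containing $Y$. In them we factor out
$me^{i\zeta x}$ and replace it by $me^{i\zeta x}-\theta f_x$, which changes neither $u$ nor $w$. By (5.5) and (5.7),
$$
\|u\|\,\|w\|\le Cx^{\re(\mu_k-\mu_{k-1})},\ x\le1;\qquad\|u\|\,\|w\|\le C\omega(x)^2,\ x\ge1. \eqno(5.8)
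$$

{\it 3) The potentials.} For small $\alpha\in\mathbb C$ the operator $K=I+\alpha\int_0^xwB_0u\,dt$ has a uniformly bounded inverse.
The expression $K\Lambda-\Lambda K-\alpha wu$ has zero derivative and tends to zero as $x\to0$, so it vanishes. Lemma 5.1, applied to
$u,\alpha w,K$, gives potentials $q_\alpha$ and matrices $P_\alpha$ with
$$
\|q_\alpha-q\|\le C\|u\|\,\|w\|. \eqno(5.9)
$$
The matrix $P_\alpha(x,\rho)$ is holomorphic in $\rho\notin\Xi$, and by (5.8) it tends to $I$ both as $x\to0$ and as $x\to\infty$.
Hence $\det P_\alpha=1$, and $P_\alpha$ carries the fundamental tensors and the Weyl-type solutions of $q$ to those of $q_\alpha$. The
characteristic functions therefore agree off $\Xi$, and by continuity everywhere. So the eigenvalues agree. Since
$\Psi_\alpha=P_\alpha\Psi$, and $\Xi$ is a compact null set without eigenvalues, the jump matrices and the norming matrices agree as well.

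{\it 4) The potentials are distinct.} The matrix $P_\alpha=\Psi_\alpha\Psi^{-1}$ is determined by $q_\alpha$ and is holomorphic in
$\alpha$. It suffices to show that its derivative at $\alpha=0$, namely $-u(\rho-\Lambda)^{-1}w$, is nonzero for $x=1$ and some $\rho$.
Otherwise
$$
u\Lambda^jw=\int_{\partial D^+}\rho^j\,\frac{m^2}\theta\,Y_1M^\#Z^1\,d\rho=0,\qquad j=0,1,\dots
$$
A bounded function on $\partial D^+$ with vanishing moments is the boundary value of a function from $H^\infty(D^+)$
\cite[Chapter 10]{Du}. Multiplying by $Y^1$ on the left and by $Z_1$ on the right, we find that $m^2M^\#/\theta$ is bounded in $D^+$.
Its determinant is $m^{2k-2}d^{\,k-2}/\theta$. This function cannot be bounded, because $m$ and $d$ have no singular factors. \eop

\bigskip
{\bf 6. The critical rate of decay.}

\medskip
{\bf Theorem 6.1.} If $e^{c\sqrt x}q\in L_1$ for some $c>0$, then $q$ satisfies $G_1$. Hence its scattering data determine it among all
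integrable potentials.

\medskip
{\bf Proof.} Let $\lambda$ be a zero of $\Delta_k$ on the diameter of an admissible disc. If it had infinite order, Lemma 3.3 and Taylor's
formula would give $|\Delta_k(\rho)|\le(Cj|\rho-\lambda|)^j$ for all $j$. Then $|\Delta_k(\rho)|\le C\exp(-c/|\rho-\lambda|)$, which contradicts
the integrability of $\log|\Delta_k|$. So $|\Delta_k(\rho)|\ge c|\rho-\lambda|^r$ near $\lambda$ in the closed half-disc, for some $r$. The
singular measure is therefore carried by a finite set. It has no atoms, since an atom forces exponential decay along the normal. \eop

\medskip
{\bf Theorem 6.2.} For any $A,B$ satisfying Assumption 1 and Condition $R_0$, and any $0<\beta<1/2$, there is a continuum of distinct
potentials $q_\alpha\in W_1^1[0,\infty)$ with $\|q_\alpha(x)\|\le Ce^{-x^\beta}$ and with the same scattering data.

Suppose in addition that some side of the convex hull of $b_1,\dots,b_n$ contains only two of these points. Then the $q_\alpha$ can be chosen
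to have no eigenvalues and exactly one spectral singularity.

\medskip
{\bf Proof.} We construct a potential for which $\Delta_2$ has a prescribed singular factor.

{\it 1) Notation.} Choose a side of the convex hull (the whole hull, if it is a segment), and let it contain $l$ of the points $b_j$. Take a
ray of $\Sigma$ on which $\re\rho b_j$ is minimal exactly for these points, and let $S,S'$ be the adjacent sectors. We use the numbering of $S$.
Then $R_1,\dots,R_l$ lie on the chosen side, and the ordering of $S'$ begins with $R_l$.

Fix a standard disc $D$ with centre $\rho_0$ on the ray, and define $\zeta$ by (5.3) with $k=2$. Then $\re\rho(R_l-R_1)$ is a positive multiple
of $\im\zeta$. Take a matrix (2.1) in a sector containing a neighbourhood of $\overline D$. Put $E_j(x,\rho)=e_j(\rho x)$, and let the rows $E^j$
form the dual basis. Continue $T_2^0$ analytically from $S$. Then $\langle E_1\wedge T_2^0\rangle=1$, and the constant
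$\gamma=\langle E_l\wedge T_2^0\rangle$ is nonzero by Condition $R_0$ for $S'$.

{\it 2) A model function.} Fix $s\in(2\beta,1)$ and put
$$
\Omega=\{\eta:\re\eta\ge-\ve_0(1+|\im\eta|)^s\}.
$$
For $\ve_0\le1/4$ we have $|\arg(1+\eta)|\le\pi/2+\ve_0$ and $|1+\eta|\ge c(1+|\eta|)$ in $\Omega$, with an absolute constant $c$. So we can fix
$\ve_0>0$ such that
$$
\re(1+\eta)^s\ge2\ve_0(1+|\eta|)^s,\quad\eta\in\Omega. \eqno(6.1)
$$
Let $\delta>0$ be small. Until Step 5, constants do not depend on $\delta$. Put
$$
\eta=i\delta/\zeta,\qquad h=\exp\bigl(1-\eta-(1+\eta)^s\bigr).
$$
In the $\rho$-plane, $\partial\Omega\cup\{\infty\}$ becomes a Jordan curve $\Gamma$ of length $O(\delta)$. It passes through $\rho_0$ and otherwise lies
in $S'$. We orient it clockwise. Its exterior corresponds to $\Omega$, where $|h|\le C\exp(-\ve_0|\eta|^s)$. Thus $h$ is holomorphic outside $\Gamma$,
continuous up to $\Gamma$, and vanishes only at $\rho_0$. On $\partial D$ we have $h=1+O(\delta)$. On $\Gamma$ we have
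$\im\zeta=\delta|\eta|^{-2}\re\eta\le-c\delta|\eta|^{s-2}$. Considering separately $|\eta|^2\ge\delta x$ and $|\eta|^2<\delta x$, we obtain
$$
|he^{\rho x(R_l-R_1)}|\le C\exp\bigl(-c|\eta|^s-c\delta x|\eta|^{s-2}\bigr)\le Ce^{-c(\delta x)^{s/2}},\quad\rho\in\Gamma. \eqno(6.2)
$$

{\it 3) A family of potentials.} Let $\mathcal A$ be the space of functions holomorphic in $D$ and continuous in $\overline D$, with the supremum norm.
Let $a\in\mathcal A$, $\|a-1/\gamma\|<2$. Take $\mathcal X=C(\Gamma)$ and let $\Lambda$ be multiplication by the variable. For $x\ge1/2$ define
$$
uf=\frac1{2\pi i}\int_\Gamma E_l(x,\lambda)(ahf)(\lambda)\,d\lambda,\qquad(wy)(\lambda)=E^1(x,\lambda)y,
$$
$$
(Kf)(\lambda)=f(\lambda)+\frac1{2\pi i}\int_\Gamma\frac{E^1(x,\lambda)E_l(x,\lambda')}{\lambda'-\lambda}(ahf)(\lambda')\,d\lambda'.
$$
These operators satisfy (5.1) with $q=0$ and $b=0$. The functions $e^{\lambda xR_1}E^1$ and $e^{-\lambda xR_l}E_l$ are holomorphic and bounded near
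$\overline D$, uniformly in $x$. Since $E^1E_l=0$, their product at $\lambda,\lambda'$ is $O(\lambda'-\lambda)$. If $\mathcal E$ denotes multiplication by
$e^{\lambda xR_1}$, then (6.2) gives
$$
\|\mathcal Ew\|\le C,\qquad\|u\mathcal E^{-1}\|+\|\mathcal EK\mathcal E^{-1}-I\|\le C\delta e^{-c(\delta x)^{s/2}}.
$$
So $K$ is invertible for small $\delta$, and Lemma 5.1 applies. The matrices $pw$ and $p\Lambda w$ are $O(\delta e^{-c(\delta x)^{s/2}})$, and so is
$\operatorname{dist}(\rho,\Gamma)(P(x,\rho)-I)$.

Fix a smooth function $\chi$ equal to 0 for $x\le1/2$ and to 1 for $x\ge1$, and set $q=\chi[B,pw]$. By (5.2), $q\in W_1^1$. Since $P\to I$ as
$x\to\infty$, and $\int_0^1\|q\|\,dx=O(\delta)$, the tensors of $q$ at $x=1$ are
$$
F_j=(\wedge^jP)F_j^0,\quad\rho\notin\Gamma,\qquad T_j=T_j^0+O(\delta\Wl_j). \eqno(6.3)
$$
In particular, all $\Delta_j=1+O(\delta)$ outside $D$.

{\it 4) The choice of $a$.} In this step $x=1$. Put
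$$
\phi(\rho)=E_l(\rho)-p\left(\lambda\mapsto\frac{E^1(\lambda)E_l(\rho)}{\rho-\lambda}\right).
$$
This function is holomorphic near $\overline D$, and $\phi=E_l+O(\delta)$. The identity $p=u-p(K-I)$ shows that
$pf=(2\pi i)^{-1}\int_\Gamma\phi\,ahf\,d\lambda$. Hence
$$
P(\rho)=I+\frac1{2\pi i}\int_\Gamma\frac{(ah\phi E^1)(\lambda)}{\lambda-\rho}\,d\lambda.
$$
Extend $h$ by zero inside $\Gamma$. Cauchy's formula for the region between $\Gamma$ and $\partial D$ gives, in $D\setminus\Gamma$,
$$
P=I+a(h-1)\phi E^1+L,\qquad L(\rho)=\frac1{2\pi i}\int_{\partial D}\frac{(a(1-h)\phi E^1)(\lambda)}{\lambda-\rho}\,d\lambda. \eqno(6.4)
$$
The matrix $L$ is holomorphic in $D$. The first equality shows that it is continuous up to $\partial D$ and is $O(\delta)$ there. So $L=O(\delta)$ in
$\overline D$.

Since $q=0$ on $(0,1/2)$, the tensor $T_2$ of the sector $S$ continues holomorphically to a neighbourhood of $\overline D$, where $T_2=T_2^0+O(\delta)$.
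By (6.3) and (6.4), in $D\cap S$,
$$
\Delta_2=\langle(I+L)E_1\wedge T_2\rangle+a(h-1)\langle\phi\wedge T_2\rangle.
$$
The functions $\phi,L,T_2$ depend holomorphically on $a$ in the norm of $\mathcal A$. Thus
$$
a\mapsto\langle(I+L)E_1\wedge T_2\rangle/\langle\phi\wedge T_2\rangle
$$
is a holomorphic map of the ball $\|a-1/\gamma\|<2$ into a ball of radius $O(\delta)$ with the same centre. By Cauchy's inequality it is a contraction of
the ball $\|a-1/\gamma\|\le1$ for small $\delta$. Let $a$ be its fixed point. Then
$$
\Delta_2=h\,a\langle\phi\wedge T_2\rangle=h\,(1+O(\delta))\quad\mbox{in }D\cap S. \eqno(6.5)
$$

Next, $P=I+a(h-1)E_lE^1+O(\delta)$ in $D\setminus\Gamma$. The main term is bounded. It adds a multiple of $E_l$ to $E_1$ and fixes the other $E_j$, so it
preserves every $F_j^0$ that has $E_l$ as a factor. By (6.3), $\Delta_j=1+O(\delta)$ for all $j$ in $D\cap S'$, and for $j>l$ in $D\cap S$. Consequently
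$\rho_0$ is not an eigenvalue. If $l=2$, it is the only zero of the characteristic functions.

{\it 5) The deformation.} Fix $\delta$. By (6.5), the proof of Theorem 5.1 applies in a small admissible disc centred at $\rho_0$, with $k=2$ and
$$
\theta=e^{-\eta},\qquad m=(\zeta+i)^{-2}\exp(-(1+\eta)^s).
$$
Here $\exp(-(1+\eta)^s)$ is outer because $s<1$, and it vanishes to infinite order at $\zeta=0$. For $t>0$, move the contour in (5.4) to the mirror image of
$\Gamma$, on which $\re\eta=\ve_0(1+|\im\eta|)^s$. By (6.1), $|m/\theta|\le|\zeta+i|^{-2}\exp(-\ve_0|\eta|^s)$ between the two contours. As in (6.2), we get
$|\Phi(t)|\le C\exp(-ct^{s/2})$.

By (5.8) and (5.9), $q_\alpha-q=O(\exp(-cx^{s/2}))$. The same bound holds for $q$, and $s/2>\beta$. Finally, (5.2) gives
$\|(q_\alpha-q)'\|\le C(1+x^{-1})\|u\|\,\|w\|$, with $u,w$ as in Section 5. This is integrable by (5.8), so $q_\alpha\in W_1^1$. \eop

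\medskip
{\bf Remark 6.1.} In the second part of Theorem 6.2 the scattering data reduce to $v$, so the example does not depend on any convention about norming data.
It shows that \cite[Theorem 5.1]{I1} becomes false, in its own class of potentials, if a single characteristic function is allowed to vanish at a single point
of $\Sigma\setminus\{0\}$.

\begin{thebibliography}{99}

\bibitem{I1} M. Ignatyev, Spectral analysis for differential systems with a singularity, Results Math. 71 (2017), 1531--1555; arXiv:1606.01563.

\bibitem{I2} M. Yu. Ignatiev, On Weyl-type solutions of differential systems with a singularity. The case of discontinuous potential, Math. Notes 108 (2020), 814--826.

\bibitem{I3} M. Yu. Ignatiev, Reconstruction formula for differential systems with a singularity, Izv. Saratov Univ. Math. Mech. Inform. 21 (2021), 282--293.

\bibitem{I4} M. Yu. Ignat'ev, On scattering data for differential systems with a singularity, Math. Notes 111 (2022), 879--893.

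\bibitem{I5} M. Yu. Ignat'ev, Constructive solution of scattering inverse problem for systems of ordinary differential equations with singularities, Moscow Univ. Math. Bull. 78 (2023), 83--94.

\bibitem{I6} M. Ignatiev, Characterization of scattering data for differential systems with a singularity.

\bibitem{BC} R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{BDT} R. Beals, P. Deift, C. Tomei, Direct and Inverse Scattering on the Line, AMS, Providence, 1988.

\bibitem{Zh} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895--938.

\bibitem{Yu} V. A. Yurko, Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht, 2002.

\bibitem{Sa} A. L. Sakhnovich, Dressing procedure for solutions of non-linear equations and the method of operator identities, Inverse Problems 10 (1994), 699--710.

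\bibitem{DK} K. Dyakonov, D. Khavinson, Smooth functions in star-invariant subspaces, Contemp. Math. 393 (2006), 59--66.

\bibitem{Pa} B. S. Pavlov, The nonself-adjoint Schr\"odinger operator I, II, Topics in Mathematical Physics, vols. 1, 2, Consultants Bureau, New York, 1967, 1968.

\bibitem{KY} A. Kheifets, P. Yuditskii, The ``action'' variable is not an invariant for the uniqueness in the inverse scattering problem, arXiv:math/0202128.

\bibitem{CL} E. A. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, New York, 1955.

\bibitem{Wa} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations, Interscience, New York, 1965.

\bibitem{Du} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, New York, 1970.

\bibitem{TW} B. A. Taylor, D. L. Williams, Ideals in rings of analytic functions with smooth boundary values, Canad. J. Math. 22 (1970), 1266--1283.

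\end{thebibliography}

\end{document}
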